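# Global uniqueness for the Keller–Rubinow model of Liesegang rings in the fast reaction limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fast reaction limit of the Keller–Rubinow model has exactly one weak solution without spontaneous precipitation, for all times and all parameter values. Uniqueness was previously known for a short time, and afterwards only under a transversality hypothesis and only while the pattern consists of distinct rings. We remove both restrictions. We also show that rings never accumulate in reverse time, and that the earlier transversality hypothesis fails for some parameters.

## 1. Introduction

### 1.1 The model

Fix $\alpha,\beta,u^*>0$, and put $s(t)=\alpha\sqrt t$ and $T(x)=x^2/\alpha^2$. After even reflection, the model of Hilhorst, van der Hout, Mimura and Ohnishi [7] is
$$u_t=u_{xx}+S-pu,\qquad S=\frac{\alpha\beta}{2\sqrt t}\,(\delta_{s(t)}+\delta_{-s(t)}),\qquad u(\cdot,0)=0 .$$
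With $M(x,t)=\sup_{\sigma\le t}u(x,\sigma)$, the precipitation function satisfies
$$p=0\ \text{ if } M<u^*,\qquad p\in[0,1]\ \text{ if } M=u^*,\qquad p=1\ \text{ if } M>u^*. \tag{1.1}$$
For $p=0$ the solution is
$$\psi(x,t)=\Psi_0\min\Big\{1,\frac{\operatorname{erfc}(|x|/2\sqrt t)}{\operatorname{erfc}(\alpha/2)}\Big\},\qquad \Psi_0=\frac{\alpha\beta\sqrt\pi}{2}e^{\alpha^2/4}\operatorname{erfc}(\alpha/2).$$

As in [2], a *weak solution* on $[0,\bar T)$ is a pair $(u,p)$, even in $x$, with two properties.

- The function $p$ is measurable, nondecreasing in $t$, and satisfies (1.1).
- The function $w=\psi-u$ lies in $C^{1,0}\cap L^\infty$ on each strip $\mathbb R\times[0,t]$, $t<\bar T$, and solves $w_t-w_{xx}=pu$ weakly with zero initial data.

"Spontaneous precipitation" behind the source is excluded by the standing condition of [2]:

**(P)** For a.e. $x$, the function $p(x,\cdot)$ equals a constant $p^*(x)$ for $t>T(x)$.

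Some such condition is necessary, as observed in [3]. For example, if $u^*=\Psi_0$, then both $p=0$ and $p=\mathbf 1_{\{|x|<\alpha,\ t>1\}}$ give weak solutions.

### 1.2 Known results

The interesting case is $u^*<\Psi_0$. Existence of weak solutions was proved in [7], where uniqueness was left open. The best uniqueness results I know are those of Darbenas, van der Hout and Oliver [2]. They show that a solution with (P) exists, and they prove the following.

- Weak solutions are unique on a short initial time interval [2, Theorem 18].
- Two weak solutions agree on their common *ring domain*, where each consists of a succession of distinct rings and gaps, as long as one of them is *temporally transversal* [2, Theorem 20]. This means that $u(x,\cdot)$ reaches $u^*$ with positive upper left derivative at every point $x$ of every ring.

Numerically, the ring domain ends after a finite time, and [2] leaves uniqueness beyond that time open. For a simplified scalar model, Darbenas and Oliver prove that the ring pattern breaks down. Even for that model, they obtain uniqueness after breakdown only among solutions assumed to stay at the threshold [4, 5]. The uniqueness theorem of Gurevich and Tikhomirov for distributed relays [6] also assumes transversality.

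### 1.3 New results

**Theorem A.** Let $\alpha,\beta,u^*>0$ and $0<\bar T\le\infty$. There is exactly one weak solution on $[0,\bar T)$ satisfying (P), up to changes of $p$ on null sets.

Nothing is assumed about transversality or ring structure, and $p$ may take fractional values. For the next result, put
$$\rho(t)=p^*(s(t)),\qquad \omega(t)=u(s(t),t)-u^* .$$

**Theorem B.** Every $t_0\ge0$ has a right neighbourhood on which one of the following holds.

- *Ring:* $\rho=1$ a.e.
- *Gap:* $\rho=0$ a.e.
- *Sliding:* $\omega\equiv0$, $p=0$ for $|x|>s(t)$, and $\rho$ is neither a.e. $0$ nor a.e. $1$ on any subinterval.

In particular, rings and gaps never accumulate in reverse time.

**Corollary C.** Let $u^*<\Psi_0$. A weak solution automatically satisfies (P), and so coincides with the solution of Theorem A, in each of these cases:

1. on its ring domain;
2. if $p=\mathbf 1_{\{M>u^*\}}$ or $p=\mathbf 1_{\{M\ge u^*\}}$;
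3. if $p(x,\cdot)$ is constant on every open time interval on which $u(x,\cdot)<u^*$, as for a completed relay.

Thus Theorem A contains both uniqueness theorems of [2]. It could not have been obtained by verifying the transversality hypothesis, since Proposition 11 shows that this hypothesis can fail in the first ring. We do not decide for which parameters sliding occurs.

### 1.4 Method

The difficulty lies at times $t_0$ with $\omega(t_0)=\omega'(t_0)=0$. There we compare $\omega$ with two linear continuations: $F^0$, with no further precipitation, and $F^1$, with full precipitation behind the source. The main step is to show that their second derivatives do not oscillate as $t\downarrow t_0$. The signs of these second derivatives then force one of the three alternatives of Theorem B.

Analyticity plays a similar role in unilateral mechanics [1]. Here, however, $F^0$ and $F^1$ need not be analytic at $t_0$, because they depend on a past that is only known to be measurable. We show that the recent past contributes with a single sign to each high derivative. This prevents cancellation, as in Pringsheim's theorem on power series with positive coefficients.

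## 2. Preliminaries

We take $\bar T=\infty$ to lighten notation. No argument uses the solution beyond a right neighbourhood of the time considered. Constants are locally uniform for $t\in(0,\infty)$.

### 2.1 Linear facts

Let $\Phi$ be the heat kernel, and let $*$ denote the Duhamel integral from time $0$. A *potential* is an even measurable function $q(x,t)$ with values in $[0,1]$. The fundamental solution $G_q$ of $\partial_t-\partial_x^2+q$ satisfies
$$e^{-(t-\sigma)}\Phi(x-y,t-\sigma)\le G_q(x,t;y,\sigma)\le\Phi(x-y,t-\sigma). \tag{2.1}$$
The function $u[q]=G_q*S$ is the unique bounded solution of $u=\psi-\Phi*(qu)$. Hence every weak solution has $u=u[p]$. Moreover,
$$e^{-t}\psi\le u[q]\le\psi,\qquad u[q']-u[q]=-G_q*\big((q'-q)\,u[q']\big). \tag{2.2}$$

We use three standard facts about $\Phi$.

**(H1)** If $f$ is bounded, then $\Phi*f$ has a bounded continuous $x$-derivative and is $\frac34$-Hölder in $t$, uniformly on finite strips.

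**(H2)** Since $|\Phi_{xx}(\cdot,h)|\le Ch^{-3/2}$, we have, uniformly in $d$,
$$\Phi_x(d+s(t)-s(\sigma),t-\sigma)=\Phi_x(d,t-\sigma)+O((t-\sigma)^{-1/2}).$$
For $d>0$, the function $-2\Phi_x(d,\cdot)$ is a probability density on $(0,\infty)$, and it concentrates at $0$ as $d\downarrow0$.

**(H3)** For $x\ge0$ we have $\int_0^z\Phi(x,h)\,dh=\sqrt z\,\operatorname{ierfc}(x/2\sqrt z)$, where $\operatorname{ierfc}Y=\pi^{-1/2}e^{-Y^2}-Y\operatorname{erfc}Y$. Near $0$, $\operatorname{ierfc}Y=\pi^{-1/2}-Y+O(Y^2)$. For $|\arg Y|\le\pi/4$, $\operatorname{ierfc}Y=O(|Y|^{-2})$.

Part (a) of the next lemma is from [7]. Part (b) is a quantitative form of [2, Lemma 6].

**Lemma 1.** Let $u=u[q]$ and $w=\psi-u$, and let $M$ be the running maximum of $u$.

(a) If $q$ is nondecreasing in $t$, so is $w$, and strictly so if $w>0$ for all $t>0$. In particular, $M(x,\cdot)$ is then constant for $t\ge T(x)$.

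(b) For $y>x\ge s(t)$, we have $M(y,t)\le M(x,t)\,e^{-(y-x)/\sqrt{\pi t}}$.

*Proof.* (a) Let a superscript $h$ denote a time shift by $h>0$. Then
$$(\partial_t-\partial_x^2+q)(w^h-w)=(q^h-q)u^h+q(\psi^h-\psi)\ge0,$$
with initial value $w(\cdot,h)\ge0$. The monotonicity follows from (2.1). The last claim holds because $\psi(x,\cdot)$ is constant for $t\ge T(x)$.

(b) On $(x,\infty)\times(0,t)$, the function $u$ is a bounded subsolution of the heat equation with zero initial data. Hence $u(y,\sigma)\le M(x,t)\operatorname{erfc}((y-x)/2\sqrt\sigma)$. Finally, $\operatorname{erfc}Y\le e^{-2Y/\sqrt\pi}$ by log-concavity. ∎

### 2.2 The front

From here through Section 5 we assume $u^*<\Psi_0$, and "solution" means weak solution with (P). Define
$$b(t)=\min\{x\ge s(t):M(x,t)\le u^*\},\qquad \ell(x)=\min\{t:b(t)\ge|x|\}\le T(x).$$
Also define the lead time of precipitation over the source,
$$\varepsilon(t)=t-\ell(s(t))\ge0 .$$
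By Lemma 1(b), $M(\cdot,t)>u^*$ on $[s(t),b(t))$ and $M(\cdot,t)<u^*$ on $(b(t),\infty)$. The same lemma gives
$$b(t)-x\le\frac{\sqrt{\pi t}}{u^*}\,(M(x,t)-u^*)_+\qquad\text{for }x\ge s(t). \tag{2.3}$$

**Lemma 2.** The front $b$ is nondecreasing and locally Lipschitz, and $\ell$ is nondecreasing and left-continuous on $(0,\infty)$. After changes on null sets,
$$p(x,t)=p^*(x)\mathbf 1_{\{t>\ell(x)\}}.$$
Moreover, $p^*(x)=1$ if $\ell(x)<T(x)$, and $u(x,\ell(x))=u^*$ if $x\ne0$ and $p^*(x)>0$. In particular, $\omega(t)>0$ implies $\varepsilon(t)>0$, which implies $\rho(t)=1$.

*Proof.* Monotonicity of $b$ follows from that of $s$ and $M$. For $t'>t$, take $x=\max\{b(t),s(t')\}$. By Lemma 1(a),
$$M(x,t')\le M(x,t)+\psi(x,t')-\psi(x,t)\le u^*+C(t'-t).$$
So (2.3) gives $b(t')\le b(t)+C(t'-t)$. The properties of $\ell$ follow.

Let $x>0$. For $t<\ell(x)$ we have $M(x,t)<u^*$ and $p(x,t)=0$.

Suppose $\ell(x)<T(x)$. Then $x=b(\ell(x))>s(\ell(x))$, so $u(x,\ell(x))=u^*$. Unless $x$ is one of the countably many values that $b$ takes on a whole interval, $s(t)\le x<b(t)$ for $\ell(x)<t\le T(x)$. Hence $p(x,t)=1$ for all $t>\ell(x)$.

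Suppose $\ell(x)=T(x)$. Then the formula for $p$ is (P). If in addition $u(x,T(x))\ne u^*$, then $M(x,\cdot)<u^*$ for all time by Lemma 1(a), so $p^*(x)=0$. ∎

Thus, almost everywhere, $p=\rho(T(x))$ for $|x|<s(t)$, $p=1$ for $s(t)<|x|<b(t)$, and $p=0$ for $|x|>b(t)$.

The next lemma adapts the argument of [6], with (2.3) in place of a transversality assumption.

**Lemma 3.** If two solutions have $\rho_1=\rho_2$ a.e. on $(0,t_0)$, they coincide on $[0,t_0]$.

*Proof.* Let $D(t)=\sup_{\mathbb R\times[0,t]}|u_1-u_2|$. By (2.3), for a.e. $t\le t_0$,
$$\int|p_1-p_2|(y,t)\,dy=2|b_1(t)-b_2(t)|\le CD(t).$$
By (2.1) and (2.2), $D(t)\le C\int_0^t(t-\sigma)^{-1/2}D(\sigma)\,d\sigma$. Hence $D(t_0)=0$. ∎

**Lemma 4.** We have $w\in C^1(\mathbb R\times(0,\infty))$. Hence $\omega\in C^1(0,\infty)$, and $u$ is $C^1$ on $\{x\ge s(t),\ t>0\}$.

*Proof.* Write $pu=u^*p+f$. By Lemma 2,
$$f(y,t)=p^*(y)\big(u(y,\max\{t,\ell(y)\})-u^*\big).$$
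By (H1), $f$ is bounded and locally Hölder in $t>0$, uniformly in $y$. Therefore
$$\partial_t(\Phi*f)=\int\Phi(x-y,t)f(y,t)\,dy+\int_0^t\!\!\int\Phi_t(x-y,t-\sigma)\big(f(y,\sigma)-f(y,t)\big)\,dy\,d\sigma$$
is continuous. The substitution $|y|=b(\sigma)$ gives
$$\partial_t(\Phi*p)=\sum_\pm\int_0^t\Phi(x\mp b(\sigma),t-\sigma)\,p^*(b(\sigma))\,\dot b(\sigma)\,d\sigma .$$
This is continuous because $\dot b$ is locally bounded and integrable at $0$. ∎

**Lemma 5.** Suppose two solutions coincide up to $t_0>0$, and both satisfy $\omega=0$ and $b=s$ on $[t_0,t_0+\delta]$. Then $\rho_1=\rho_2$ a.e. on a right neighbourhood of $t_0$.

*Proof.* By the maximum principle, $u_1=u_2$ for $|x|\ge s(t)$, $t\le t_0+\delta$. By Lemma 4, $v=\partial_t(u_1-u_2)$ is continuous. It vanishes in that region and for $t\le t_0$. Differentiating the equation for $u_1-u_2$ in the sense of distributions gives
$$v_t-v_{xx}=f-\nu(t)(\delta_{s(t)}+\delta_{-s(t)}),$$
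where
$$f=-p_1v-(p_1-p_2)\partial_tu_2,\qquad \nu=u^*\dot s\,(\rho_1-\rho_2).$$

Take supremum norms over $t\le t_0+\delta$. Then $\|f\|\le\|v\|+C\|\nu\|$, and Duhamel's formula gives $\|v\|\le\delta\|f\|+C\sqrt\delta\,\|\nu\|$. So $\|f\|\le C\|\nu\|$ for small $\delta$.

Now differentiate Duhamel's formula in $x$ at $x=s(t)+d$, $d>0$, where $v_x=0$. By (H2),
$$\Big|\int_{t_0}^t\Phi_x(d,t-\sigma)\,\nu(\sigma)\,d\sigma\Big|\le C\sqrt\delta\,\|\nu\|.$$
Letting $d\downarrow0$ gives $\|\nu\|\le C\sqrt\delta\,\|\nu\|$. Hence $\nu=0$ for small $\delta$. ∎

## 3. Linear continuations and their high derivatives

Fix a solution and $m\in\{0,1\}$. For $\tau>0$ define the potential
$$p^m_\tau(x,t)=\begin{cases}p^*(x)\mathbf 1_{\{t>\ell(x)\}},&|x|\le s(\tau),\\ m\,\mathbf 1_{\{t>T(x)\}},&|x|>s(\tau).\end{cases}$$
Put
$$u^m_\tau=u[p^m_\tau],\qquad G^m_\tau=G_{p^m_\tau},\qquad F^m_\tau(t)=u^m_\tau(s(t),t)-u^*,$$
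and
$$\mu(\tau)=|\rho(\tau)-m|+\varepsilon(\tau).$$
We omit the superscript $m$ in this section.

For $\operatorname{Re}z>0$ let $\Lambda(z)=|z|^2/\operatorname{Re}z\ge|z|$. Let
$$D_r=\{|z-r|<r\}=\{\operatorname{Re}z>0,\ \Lambda(z)<2r\},\qquad R=\tfrac1{12}.$$

**Proposition 6.** Let $I\subset(0,\infty)$ be a compact interval. There are constants $c,C>0$, $r_0\in(0,R/5]$ and $\eta\in(0,1]$ such that the following hold for $\tau,\tau_1,\tau_2\in I$.

(i) The function $z\mapsto F_\tau(\tau+z)$ extends holomorphically to $D_R$, where it is bounded by $C$.

(ii) For $\tau_1<\tau_2<t$,
$$F_{\tau_2}(t)-F_{\tau_1}(t)=\int_{\tau_1}^{\tau_2}\kappa_\tau(t)\,d\tau, \tag{3.1}$$
where $\kappa_\tau$ is analytic on $(\tau,\tau+2R)$. For $r=t-\tau\in(0,r_0]$ and all $n\ge0$,
$$|\kappa_\tau^{(n)}(t)|\le C\,n!\,\mu(\tau)\,r^{-n-1/2}. \tag{3.2}$$
If moreover $2\le n\le r^{-3/2}$ and $n\varepsilon(\tau)\le\eta r$, then
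$$(-1)^{n+m}\kappa_\tau^{(n)}(t)\ge c\,n!\,n^{-3/2}\mu(\tau)\,r^{-n+1/2}. \tag{3.3}$$

It is essential below that (3.3) holds for $n$ much larger than $1/r$.

### 3.1 The kernel

Write $a=s(\tau)$ and $\varepsilon=\varepsilon(\tau)$. With the convention $G_\tau=0$ for $\sigma\ge t$, define
$$\mathcal K(x,t)=\sum_\pm\int_\tau^{t} G_\tau(x,t;\pm a,\sigma)\,u_\tau(a,\sigma)\,d\sigma,$$
$$\mathcal J(x,t)=\sum_\pm\int_{\tau-\varepsilon}^\tau G_\tau(x,t;\pm a,\sigma)\,u_\tau(a,\sigma)\,d\sigma .$$
Let $K(z)$ and $J(z)$ be their values at $(s(\tau+z),\tau+z)$. Set
$$\kappa_\tau(\tau+z)=-\dot s(\tau)\big[(\rho(\tau)-m)K(z)+J(z)\big]. \tag{3.4}$$

For $\tau'>\tau$, the difference $p_{\tau'}-p_\tau$ is supported in $s(\tau)<|y|\le s(\tau')$. There it equals
$$(p^*(y)-m)\mathbf 1_{\{\sigma>T(y)\}}+\mathbf 1_{\{\ell(y)<\sigma\le T(y)\}}.$$
By Duhamel's formula and (2.1), $|u_{\tau'}-u_\tau|+|G_{\tau'}-G_\tau|\le C(\tau'-\tau)$. Sum the identity in (2.2) over a partition of $[\tau_1,\tau_2]$ and let the mesh tend to zero. Dominated convergence gives (3.1).

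### 3.2 Complex time

For $z\in D_R$, let $\Gamma_z$ be the curve $X(\xi,z)$, $|\xi|\le a+1$, given by
$$X(\xi,z)=\xi\quad(|\xi|\le a),\qquad X(\pm(a+\lambda),z)=\pm s(\tau+\lambda z)\quad(0\le\lambda\le1).$$
Note that $\Gamma_{\lambda z}\subset\Gamma_z$ for $0<\lambda\le1$. Put $V(\xi)=p^*(\xi)$ for $|\xi|\le a$, and $V(\xi)=m$ otherwise. For real $z$, the potential $p_\tau(\cdot,\tau+z)$ vanishes off $\Gamma_z$ and equals $V(\xi)$ at interior points $X(\xi,z)$. The irregular part of the potential thus stays on the real axis.

Let $\theta=\arg z$. By symmetry assume $\theta\ge0$. The tangent vectors of $\Gamma_z$ are $1$ and $z\dot s(\tau+\lambda z)$, whose arguments lie in $[0,\theta]$. So a forward chord $X-X'$ spanning arclength $L$ has argument in $[0,\theta]$ and modulus at least $L/\sqrt2$. It follows that $\operatorname{Re}\big((X-X')^2/z\big)\ge L^2/(2\Lambda(z))$. Hence
$$|\Phi(X-X',\lambda z)|\le(4\pi\lambda|z|)^{-1/2}e^{-L^2/(8\lambda\Lambda(z))},\qquad X,X'\in\Gamma_z,\ 0<\lambda\le1. \tag{3.5}$$

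Next, let $X=X(\xi,z)$ and $X_0=X(\xi,0)\in[-a,a]$. For $h\ge0$ we have $|X-X_0|\le C|z|\le C|z+h|$. Expanding the square in the exponent gives, for real $|y|\le a$,
$$|\Phi(X-y,z+h)|\le C|z+h|^{-1/2}e^{-(X_0-y)^2/(4\Lambda(z+h))}. \tag{3.6}$$

For a function $U(x,t)$ write $\hat U(\xi,z)=U(X(\xi,z),\tau+z)$. We say that $U$ *extends* if $\hat U$ has a jointly measurable extension that is holomorphic in $z\in D_R$.

**Lemma 7.** Let $\gamma\in\{-\frac12,0,\frac12\}$. Let $U$ be bounded and satisfy
$$U(x,t)=U^0(x,t)-\int_\tau^t\!\!\int\Phi(x-y,t-\sigma)\,(p_\tau U)(y,\sigma)\,dy\,d\sigma,\qquad \tau<t<\tau+2R .$$
If $U^0$ extends with $|\hat U^0|\le N|z|^\gamma$, then $U$ extends, and
$$|\hat U|\le2N|z|^\gamma,\qquad|\hat U-\hat U^0|\le6N|z|^{\gamma+1/2}\Lambda(z)^{1/2}.$$

*Proof.* For real $z$ the equation reads $\hat U=\hat U^0-\mathcal T\hat U$, where
$$\mathcal Tf(\xi,z)=z\int_0^1\!\!\int\Phi\big(X(\xi,z)-X(\xi',\lambda z),(1-\lambda)z\big)\,V(\xi')f(\xi',\lambda z)\,\partial_{\xi'}X(\xi',\lambda z)\,d\xi'\,d\lambda .$$
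By (3.5), the integral of $|\Phi|$ with respect to arclength is at most $(2\Lambda/|z|)^{1/2}$. So $|f|\le|z|^\gamma$ implies
$$|\mathcal Tf|\le2\,(2\Lambda|z|)^{1/2}|z|^\gamma\le4\sqrt2\,R\,|z|^\gamma\le\tfrac12|z|^\gamma .$$
By the theorems of Fubini and Morera, $\mathcal T$ preserves holomorphy. The Neumann series therefore gives a holomorphic solution with the stated bounds. It equals $\hat U$ for real $z$, by the same contraction estimate on $(0,2R)$ with $\gamma=-\frac12$. ∎

### 3.3 Proof of Proposition 6

**Step 1: the function $u_\tau$.** Here $U^0=\psi-W$, where $\hat\psi=\Psi_0$ and
$$W(x,t)=\int_0^\tau\!\!\int_{-a}^a\Phi(x-y,t-\sigma)\,(p_\tau u_\tau)(y,\sigma)\,dy\,d\sigma .$$
By (3.6), $W$ extends boundedly. Lemma 7 with $\gamma=0$ proves (i).

We need more precision at $x=a$. Direct integration gives $\|\Phi_t(\cdot,\zeta)\|_{L^1(\mathbb R)}\le C|\zeta|^{1/2}(\operatorname{Re}\zeta)^{-3/2}$. Since $\operatorname{Re}z\ge|z|^2$ on $D_R$,
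$$|\partial_z\hat W(a,z)|\le C\int_0^\tau\frac{|z|^{1/2}+h^{1/2}}{(\operatorname{Re}z+h)^{3/2}}\,dh\le C\Big(\frac{\Lambda}{|z|}\Big)^{1/2}+C\log\frac1{|z|}\le C|z|^{-1/2}\Lambda^{2/5}.$$
Integrate along the segment $[0,z]$ and use Lemma 7. For $g(z)=\hat u_\tau(a,z)$ this gives
$$g(z)=g_0+O(|z|^{1/2}\Lambda^{2/5}),\qquad g_0=u_\tau(a,\tau)\in[e^{-\tau}\Psi_0,\Psi_0]. \tag{3.7}$$

**Step 2: the function $K$.** For $U=\mathcal K$,
$$\hat U^0(\xi,z)=\sum_\pm z\int_0^1\Phi(X(\xi,z)\mp a,(1-\lambda)z)\,g(\lambda z)\,d\lambda .$$
This is $O(|z|^{1/2})$ by (3.5). So Lemma 7 gives $K(z)=\hat U^0(a+1,z)+O(|z|\Lambda^{1/2})$.

By (3.7), replacing $g$ by $g_0$ costs $O(|z|\Lambda^{2/5})$. The two remaining integrals are given by the analytic continuation of (H3), with $Y=(s(\tau+z)\mp a)/2\sqrt z$. In both, $|\arg Y|\le\pi/4$. We obtain
$$K(z)=g_0\Big(\sqrt{z/\pi}-\tfrac12\dot s(\tau)z\Big)+E(z),\qquad|E(z)|\le C|z|\Lambda(z)^{2/5}. \tag{3.8}$$

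**Step 3: the function $J$.** For $U=\mathcal J$,
$$U^0(x,t)=\sum_\pm\int_{\tau-\varepsilon}^\tau\Phi(x\mp a,t-\sigma)u_\tau(a,\sigma)\,d\sigma-\int_{\tau-\varepsilon}^\tau\int_{-a}^a\Phi(x-y,t-\sigma)(p_\tau\mathcal J)(y,\sigma)\,dy\,d\sigma .$$
Since $\int\mathcal J(y,\sigma)\,dy\le2\Psi_0\varepsilon$, (3.6) bounds the last term by $C\varepsilon^2|z|^{-1/2}$, and all of $\hat U^0$ by $C\varepsilon|z|^{-1/2}$. By Lemma 7, $|J|\le C\varepsilon|z|^{-1/2}$ and $J(z)=\hat U^0(a+1,z)+O(\varepsilon\Lambda^{1/2})$.

Let $z\in D_r$, $r\le R$, and $0\le h\le\varepsilon$. Then $\Lambda(z)^{1/2}\le2r|z|^{-1/2}$. Also $z+h\in D_{r+\varepsilon}$, so by (3.6) the source at $-a$ contributes $O(\varepsilon(r+\varepsilon)|z|^{-1/2})$. For the source at $a$,
$$\Phi(s(\tau+z)-a,z+h)=(4\pi(z+h))^{-1/2}(1+O(|z|)).$$
Therefore
$$J(z)=\int_0^\varepsilon\frac{u_\tau(a,\tau-h)}{\sqrt{4\pi(z+h)}}\,dh+O\big(\varepsilon(r+\varepsilon)|z|^{-1/2}\big)\qquad\text{on }D_r. \tag{3.9}$$
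If $\varepsilon>0$, then $\psi(a,\tau-h)\ge\psi(a,\ell(a))\ge u^*$. So by (2.2) the numerator in (3.9) lies in $[e^{-\tau}u^*,\Psi_0]$.

**Step 4: Taylor coefficients.** Write $[f]_n=(-r)^nf^{(n)}(r)/n!$. Suppose $|f|\le|z|^{-1/2}$ on $D_r$. Then Cauchy's formula gives $|[f]_n|\le Cr^{-1/2}$, because the mean of $|z|^{-1/2}$ over circles in $D_r$ centred at $r$ is $O(r^{-1/2})$. With (3.4) and the bounds on $K$ and $J$, this proves (3.2).

Now let $2\le n\le r^{-3/2}$ and $n\varepsilon\le r$. The binomial series gives
$$-[\sqrt z]_n\asymp r^{1/2}n^{-3/2},\qquad[(z+h)^{-1/2}]_n\asymp(nr)^{-1/2}\quad(0\le h\le r/n).$$
The error term in (3.9) contributes $O(\varepsilon r^{1/2})$ to $[J]_n$. Relative to the main term, this is $O(r\sqrt n)=O(r^{1/4})$.

To treat $E$, apply Cauchy's estimate on the disc of radius $\frac12\operatorname{Re}z$ about $z\in D_r$. On that disc $\Lambda\le\frac92\Lambda(z)$, so $|E'(z)|\le Cr^{2/5}|z|/\operatorname{Re}z$. On the circle $|z-r|=\vartheta r$, with $\vartheta=1-1/n$, the mean of $|z|/\operatorname{Re}z$ is at most
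$$1+\frac1{2\pi}\int_0^{2\pi}\frac{\vartheta|\sin\phi|}{1-\vartheta\cos\phi}\,d\phi=1+\frac{\log(2n-1)}\pi .$$
Since $\vartheta^{-(n-1)}\le e$, Cauchy's formula gives
$$|[E]_n|=\frac rn\,|[E']_{n-1}|\le Cr^{7/5}n^{-1}\log(2n).$$
Relative to $r^{1/2}n^{-3/2}$, this is $O(r^{9/10}n^{1/2}\log 2n)=O(r^{3/20}\log(1/r))$. The linear term in (3.8) does not contribute for $n\ge2$. So, if $r_0$ is small,
$$-[K]_n\asymp r^{1/2}n^{-3/2},\qquad[J]_n\asymp\varepsilon\,(nr)^{-1/2}.$$

If $m=1$, the two terms in (3.4) contribute with the same sign, and (3.3) follows.

If $m=0$, the term $J$ is present only when $\varepsilon>0$, and then $\rho(\tau)=1$. In that case $[J]_n\le C(n\varepsilon/r)\,|[K]_n|\le\frac12|[K]_n|$, provided $n\varepsilon\le\eta r$ with $\eta$ small. Again (3.3) follows. ∎

## 4. Non-oscillation at degenerate times

Call $t_0>0$ *degenerate* if $b(t_0)=s(t_0)$ and $\omega(t_0)=\omega'(t_0)=0$. Fix such a time, and write
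$$x_0=s(t_0),\qquad F^m=F^m_{t_0},\qquad k_0=u^*\dot s(t_0)/\sqrt\pi .$$
Both degeneracy and the functions $F^0,F^1$ are determined by the solution up to time $t_0$.

**Lemma 8.** For small $\delta>0$ the following hold.

(i) On $(t_0,t_0+\delta]$ we have $b-s\le C\omega_+$ and $\varepsilon\le C\omega_+$, and $\rho=0$ wherever $\omega<0$. If $\ell(x_0)=t_0$, then $\varepsilon\le C\omega_+$ also on $[t_0-\delta,t_0]$.

(ii) If $t_0\le t_1<t\le t_0+\delta$ and $\omega(t_1)=0$, then
$$\omega(t)=F^m_{t_1}(t)+\int_{t_1}^t(m-\rho(\tau))\,k(t,\tau)\,d\tau-B(t), \tag{4.1}$$
where, uniformly in $m$ and $t_1$,
$$k(t,\tau)=k_0\sqrt{t-\tau}\,\big(1+O(\sqrt{t-t_0})\big),\qquad0\le B(t)\le C\sqrt{t-t_1}\,\max_{[t_1,t]}\omega_+ .$$
In particular, $F^m_{t_1}(t)=\omega(t)+O((t-t_1)^{3/2})$, and $F^m(t)=o(t-t_0)$.

*Proof.* (i) Since $u(x_0,t_0)=M(x_0,t_0)=u^*$, Lemma 1(b) gives $u_x(x_0+,t_0)<0$. As $\omega'(t_0)=0$, we get $u_t(x_0+,t_0)=-\dot s(t_0)\,u_x(x_0+,t_0)>0$. By Lemma 4, $u_t\ge c_0>0$ near $(x_0,t_0)$ in $\{x\ge s(t)\}$.

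Let $x=s(t)$ with $t$ slightly larger than $t_0$. Then $M(x,t_0)<u^*$, and $u(x,\cdot)$ increases on $[t_0,t]$. So
$$M(x,t)=\max\{M(x,t_0),\,u^*+\omega(t)\}.$$
With (2.3) and Lemma 2, this gives the claims on $b$ and $\rho$. If $\varepsilon(t)>0$, then
$$\omega(t)=u(x,t)-u(x,\ell(x))\ge c_0\,\varepsilon(t).$$
When $\ell(x_0)=t_0$, left-continuity of $\ell$ makes this last argument valid for $t$ slightly smaller than $t_0$ as well.

(ii) By (i), $b(t_1)=s(t_1)$. Hence $p-p^m_{t_1}$ vanishes for $\sigma\le t_1$. For $\sigma>t_1$ it equals $p^*(y)-m$ on $s(t_1)<|y|<s(\sigma)$, equals $1$ on $s(\sigma)<|y|<b(\sigma)$, and vanishes elsewhere.

Insert this in (2.2). The second region gives $B$, which is bounded using (2.1) and (i). The first region gives
$$k(t,\tau)=\dot s(\tau)\sum_\pm\int_\tau^tG^m_{t_1}(s(t),t;\pm s(\tau),\sigma)\,u(s(\tau),\sigma)\,d\sigma .$$
Its expansion follows from (2.1), (H1) and (H3). ∎

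**Proposition 9.** For each $m\in\{0,1\}$, on some interval $(t_0,t_0+\delta)$ the function $(F^m)''$ is everywhere positive, everywhere negative, or identically zero.

*Proof.* We distinguish whether or not the front had stalled at $x_0$ before the source arrived.

**Case 1: $\ell(x_0)=t_0$.** Write $F=F^m$. By Lemma 8(i), $\varepsilon(\tau)=o(t_0-\tau)$ as $\tau\uparrow t_0$. For small $\delta$ and $0<t-t_0<r_0/2$, Proposition 6 and Cauchy's estimate give
$$F^{(n)}(t)=F^{(n)}_{t_0-\delta}(t)+\int_{t_0-\delta}^{t_0}\kappa_\tau^{(n)}(t)\,d\tau,\qquad|F^{(n)}_{t_0-\delta}(t)|\le C\,n!\,\delta^{-n}. \tag{4.2}$$
Consider the moments
$$I_n(\delta)=\int_{t_0-\delta}^{t_0}\mu(\tau)\,(t_0-\tau)^{-n+1/2}\,d\tau,\qquad n\ge2 .$$

*Suppose some $I_n$ is infinite.* For this $n$, choose $\delta$ so small that (3.3) applies whenever $t_0-\delta<\tau<t_0<t<t_0+\delta$. By Fatou's lemma, $|F^{(n)}(t)|\to\infty$ as $t\downarrow t_0$. By Rolle's theorem, $F''$ has only finitely many zeros near $t_0$, and we are done.

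*Suppose all $I_n$ are finite.* By (3.2) and dominated convergence, $F$ is $C^\infty$ up to $t_0$ from the right, and (4.2) holds at $t=t_0$. If $F^{(n)}(t_0)\ne0$ for some $n\ge2$, we are done by Taylor's theorem. Otherwise all derivatives of $F$ vanish at $t_0$, since $F=o(t-t_0)$. We show that $F$ then vanishes identically near $t_0$.

First we improve the bound on $\varepsilon$. The function $\tau-\varepsilon(\tau)$ is nondecreasing, so $\varepsilon\ge\varepsilon(\tau)/2$ on $[\tau-\varepsilon(\tau)/2,\tau]$. With $r=t_0-\tau$ small, this gives
$$\tfrac14\varepsilon(\tau)^2\le\int_{t_0-2r}^{t_0}\mu=O(r^N)\quad\text{for every }N .$$
So $\varepsilon(\tau)\le r^3$ for small $r$.

Put $\delta_n=n^{-2/3}$. For large $n$ and all $r\le\delta_n$, we have $n\le r^{-3/2}$ and $n\varepsilon(\tau)\le r^{3/2}\le\eta r$. Thus (3.3) applies at $t=t_0$. The equation $F^{(n)}(t_0)=0$ and (4.2) now give
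$$I_n(\delta_n)\le Cn^{3/2}\delta_n^{-n}.$$
Use (4.2) and (3.2) at order $n-1$, with $\delta=\delta_n$. This yields
$$|F^{(n-1)}(t)|\le C\,(n-1)!\,n^{3/2}\delta_n^{-n}\qquad(0\le t-t_0<r_0/2).$$
By Taylor's theorem, $|F(t_0+h)|\le Cn^{3/2}h^{-1}(h/\delta_n)^n$. Choose $n=\lfloor(2h)^{-3/2}\rfloor$, so that $h/\delta_n\le\frac12$. Then, for small $h$,
$$|F(t_0+h)|\le C\exp(-c\,h^{-3/2}).$$

By Proposition 6(i), $f(\zeta)=F(t_0+1/\zeta)$ is bounded and holomorphic on $\operatorname{Re}\zeta\ge1/R$. We have just shown that it decays faster than every exponential on the real axis. For $A>0$, apply the Phragmén–Lindelöf principle to $f(\zeta)e^{A(\zeta-1/R)}$, first in the two quadrants and then in the half-plane. It shows that this function is bounded by $\sup|f|$. Letting $A\to\infty$ gives $f\equiv0$.

**Case 2: $t'=\ell(x_0)<t_0$.** For $t>t'$ the potential $p^0_{t_0}$ is a function $q(x)$ of $x$ alone. It equals $1$ for $s(t')<|x|\le x_0$ and $0$ for $|x|>x_0$. The function $\tilde w=\psi-u^0_{t_0}$ solves $\tilde w_t-\tilde w_{xx}+q\tilde w=q\psi$ for $t>t'$.

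Choose a smooth $\chi(t)$ that vanishes for $t\le t'$ and equals $1$ for $t\ge t''$, where $t'<t''<t_0$. Put $Y=G_q*(\chi q\psi)$. For $t>t''$, the difference $\tilde w-Y$ evolves by the self-adjoint semigroup of $\partial_x^2-q$ on $L^2(\mathbb R)$. It is therefore smooth in $t$ with values in $H^2(\mathbb R)$. Since it solves the heat equation for $x>x_0$, it is smooth on $[x_0,\infty)\times(t'',\infty)$.

Time derivatives commute with $G_q*$, and $\psi_t$ jumps across the parabola. Hence
$$Y_{tt}=G_q*\big(f-A(t)\mathbf 1_{\{t<t_0\}}(\delta_{s(t)}+\delta_{-s(t)})\big),\qquad A(t)=\chi(t)\,\dot s(t)\,\frac{\alpha^2\beta}{4t},$$
with $f$ bounded. So $Y_{tt}$ is bounded, and $Y_{tt}=\Phi*(f-qY_{tt})-\Sigma$, where
$$\Sigma(x,t)=\sum_\pm\int_{t'}^{\min\{t,t_0\}}\Phi(x\mp s(\sigma),t-\sigma)\,A(\sigma)\,d\sigma .$$
By (H1) and (H2), $Y_{ttx}$ is bounded. For $x>x_0$ we have $Y_{xx}=Y_t$, so $Y_x$, $Y_{xx}$ and $Y_{xt}$ are Lipschitz there.

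Let $t=t_0+h$. If the upper limit in $\Sigma(s(t),t)$ were $t$, the result would be smooth in $t$. The missing part of the integral is $A(t_0)\sqrt{h/\pi}+O(h^{3/2})$. Since $F^0(t)=\Psi_0-u^*-\tilde w(s(t),t)$, the chain rule and (H1) give
$$(F^0)''(t_0+h)=c_1-A(t_0)\sqrt{h/\pi}+O(h^{3/4})$$
for some constant $c_1$. As $A(t_0)>0$, this has a strict sign for small $h$.

In particular, $F^0(t_0+h)=O(h^2)$. The computation in Lemma 8(ii), applied to $u^1_{t_0}-u^0_{t_0}$, then gives
$$F^1(t_0+h)=-\tfrac23k_0h^{3/2}+Q(h),\qquad Q(h)=O(h^2).$$
By Proposition 6(i) and Cauchy's estimate, $Q^{(10)}(h)=O(h^{-10})$. Apply the interpolation inequality
$$\|\phi''\|_\infty\le C\big(\|\phi\|_\infty+\|\phi\|_\infty^{4/5}\|\phi^{(10)}\|_\infty^{1/5}\big)$$
to $\phi(\lambda)=Q(\lambda h)$ on $[1,2]$. It gives $Q''(h)=O(h^{-2/5})$. Hence, for small $h$,
$$(F^1)''(t_0+h)=-\tfrac12k_0h^{-1/2}+O(h^{-2/5})<0 .\qquad∎$$

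## 5. The past selects the continuation

**Proposition 10.** Every $t_0>0$ has a right neighbourhood on which one of the alternatives of Theorem B holds, with $b=s$ in the sliding case. Which alternative holds depends only on the solution up to time $t_0$.

*Proof.* **Nondegenerate times.** If $b(t_0)>s(t_0)$, then $\varepsilon>0$, and so $\rho=1$, just after $t_0$.

Now let $b(t_0)=s(t_0)$, so that $\omega(t_0)\le0$. If $\omega(t_0)=0<\omega'(t_0)$, then $\omega>0$ and $\rho=1$ just after $t_0$.

If $\omega(t_0)<0$, or $\omega(t_0)=0>\omega'(t_0)$, then $\omega<0$ just after $t_0$. The maximum principle in $\{x>s(t),\ t>t_0\}$ gives $u\le u^*$ there for a short time. So $b=s$ and $\varepsilon=0$ just after $t_0$, and Lemma 2 gives $\rho=0$.

It remains to treat degenerate $t_0$. By Proposition 9, one of the following three cases holds on $(t_0,t_0+\delta)$ for all small $\delta$.

**Gap case: $(F^0)''\le0$.** Since $F^0=o(t-t_0)$, we have $F^0\le0$. Let $t_*\in[t_0,t_0+\delta]$ be maximal such that $\rho=0$ a.e. on $(t_0,t_*)$. For $t_*<t\le t_0+\delta$, formula (4.1) with $m=0$ and $t_1=t_0$ gives $\omega(t)<0$, and so $\rho(t)=0$. Hence $t_*=t_0+\delta$.

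**Ring case: $(F^1)''\ge0$.** The function
$$P(t)=F^1(t)+k_0\int_{t_0}^t(1-\rho(\tau))\sqrt{t-\tau}\,d\tau$$
is nonnegative and nondecreasing. For small $\delta$, (4.1) with $m=1$ and $t_1=t_0$ gives $\omega\le2P$. Therefore $B\le C\sqrt\delta\,P$, and (4.1) then gives $\omega\ge P/4$.

Let $t_*\in[t_0,t_0+\delta]$ be maximal such that $\rho=1$ a.e. on $(t_0,t_*)$. For $t_*<t\le t_0+\delta$ we get $\omega(t)>0$, and so $\rho(t)=1$. Hence $t_*=t_0+\delta$.

**Sliding case: $(F^0)''>0$ and $(F^1)''<0$.** Let $t_1\in[t_0,t_0+\delta)$ be any zero of $\omega$. For $t_0<\tau<t_1$, Lemma 8(i) gives
$$\varepsilon(\tau)\le C(t_1-\tau)\max_{[t_0,t_0+\delta]}|\omega'| .$$
The maximum tends to $0$ with $\delta$. So for small $\delta$, (3.3) with $n=2$ applies for all $t\in(t_1,t_0+\delta)$. By (3.1),
$$(-1)^m(F^m_{t_1})''\ge(-1)^m(F^m)''>0\quad\text{on }(t_1,t_0+\delta),\qquad m=0,1. \tag{5.1}$$

Call a component of $\{\omega\ne0\}\cap(t_0,t_0+\delta)$ an *excursion*. We prove two claims.

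*Claim 1: every excursion $(t_1,t_2)$ has $\omega'(t_1)\ne0$.* Otherwise $F^m_{t_1}=o(t-t_1)$, and (5.1) gives $F^0_{t_1}>0>F^1_{t_1}$ on the excursion. If $\omega<0$ there, then $\rho=0$ and (4.1) gives $\omega=F^0_{t_1}>0$. If $\omega>0$ there, then $\rho=1$ and (4.1) gives $\omega\le F^1_{t_1}<0$. Both are contradictions.

It follows that $t_1>t_0$, and that every excursion is immediately preceded by one of the opposite sign.

*Claim 2: adjacent excursions $(t_1,t_2)$ and $(t_2,t_3)$ satisfy $t_3-t_2\le t_2-t_1$.* The mechanism is the one behind the shrinking of bands in the simplified model [5].

Put $h=t_2-t_1$ and suppose $t_3>t_1+2h$. Let $m$ be the value of $\rho$ on $(t_2,t_3)$. Then $(-1)^m\omega<0$ on $(t_2,t_3)$, and $\rho=1-m$ on $(t_1,t_2)$. By (5.1), the function $f=(-1)^mF^m_{t_1}$ is convex, and $f(t_1)=0$. For $t_2\le t\le t_1+2h$, (4.1) gives
$$(-1)^m\omega(t)=f(t)-\tfrac23k_0\big[(t-t_1)^{3/2}-(t-t_2)^{3/2}\big]+o(1)\,h^{3/2}.$$
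Here $o(1)\to0$ uniformly as $\delta\to0$, because $B\le Ch^{3/2}\max|\omega'|$.

At $t=t_2$ we get $f(t_2)=(\frac23k_0+o(1))h^{3/2}$. Convexity gives $f(t_1+2h)\ge2f(t_2)$. Therefore, for small $\delta$,
$$(-1)^m\omega(t_1+2h)\ge\big(\tfrac23k_0(3-2^{3/2})+o(1)\big)h^{3/2}>0 .$$
This contradiction proves Claim 2.

If one excursion existed, the two claims would give infinitely many disjoint earlier excursions, each at least as long. This is impossible in a bounded interval. So $\omega\equiv0$ on $[t_0,t_0+\delta]$, and $b=s$ there by Lemma 8(i).

Finally, suppose $\rho=m\in\{0,1\}$ a.e. on a subinterval $(t_1,t_2)$. Then (4.1) gives $F^m_{t_1}=0$ there, contrary to (5.1). ∎

## 6. Proofs of the main results

**Uniqueness and Theorem B for $u^*<\Psi_0$.** By (2.2), every solution has $\omega>0$, and so $\rho=1$, for $t<\log(\Psi_0/u^*)$. Together with Proposition 10, this proves Theorem B.

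Given two solutions, let $t_0>0$ be the supremum of the times $t$ such that $\rho_1=\rho_2$ a.e. on $(0,t)$. Suppose $t_0<\bar T$. By Lemma 3, the solutions coincide up to $t_0$. By Proposition 10, they follow the same alternative just after $t_0$. Hence $\rho_1=\rho_2$ a.e. just after $t_0$: this is immediate for a ring or a gap, and follows from Lemma 5 for sliding. This contradicts the definition of $t_0$. So $t_0=\bar T$, and Lemma 3 gives uniqueness.

**The case $u^*\ge\Psi_0$.** Here $u\le\psi<u^*$ for $|x|>s(t)$, so $p=p^*(x)\mathbf 1_{\{t>T(x)\}}$ a.e. Let $a\ge0$ be maximal such that $p^*=0$ a.e. on $(0,a)$. If $a$ were finite, then $w>0$ for $t>T(a)$. For $x>a$ we would then have $u(x,t)<u^*$ for all $t$, so $p^*(x)=0$, a contradiction. Thus $(\psi,0)$ is the only solution.

**Existence.** This is [2, Theorem 5]. Here is a short direct proof.

Let $H_j(y)=\min\{1,jy_+\}$. By contraction and the bound (2.2), there is a global solution of $u_j=u[p_j]$ with $p_j=H_j(M_j-u^*)$. By Lemma 1(a), $M_j$ and $p_j$ are independent of $t$ for $t\ge T(x)$. By (H1), along a subsequence $\psi-u_j$ converges locally uniformly and $p_j\to p$ weakly-$*$.

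The limit satisfies $u=u[p]$, and $M$ and $p$ are independent of $t$ for $t>T(x)$. Also $p=1$ a.e. on $\{M>u^*\}$ and $p=0$ a.e. on $\{M<u^*\}$. By Lemma 1(b), the set $\{M=u^*,\ t\le T(x)\}$ is null. After changing $p$ on a null set, $(u,p)$ is a weak solution with (P). This completes the proofs of Theorems A and B. ∎

**Proof of Corollary C.** In case 1, (P) holds by the definition of rings and gaps in [2]. In case 2, it follows from Lemma 1(a).

In case 3, note that $p=1$ for $|x|<s(t)$ and small $t$, by (2.2). So $w>0$ for all $t>0$, and by Lemma 1(a) $u(x,\cdot)$ decreases strictly for $t\ge T(x)$. If $M(x,T(x))>u^*$, then $p(x,t)=1$ for $t>T(x)$. Otherwise $u(x,t)<u^*$ for $t>T(x)$, and $p(x,\cdot)$ is constant there by hypothesis. ∎

## 7. Temporal transversality can fail

**Proposition 11.** Fix $u^*\in(0,1)$ and choose $\beta=\beta(\alpha)$ so that $\Psi_0=1$. For all small $\alpha$, the closed first ring contains a point $x_1>0$ with $u_t(x_1,\ell(x_1))=0$. For these parameters, [2, Theorem 20] does not apply beyond the first ring.

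*Proof.* For $\alpha\le1$ the product $\alpha\beta$ is bounded, and $u\ge e^{-t}\operatorname{erfc}(|x|/2\sqrt t)$. So there are $t_1,d>0$, independent of $\alpha$, with $u(x,t_1)>u^*$ for $|x|\le d$. Hence $p\ge q:=\mathbf 1_{\{|x|\le d\}}$ for $t\ge t_1$.

By the Feynman–Kac formula, recurrence of Brownian motion and Dini's theorem,
$$\Pi(h):=\sup_{|y|\le d}\int G_q(x,h;y,0)\,dx\to0\qquad\text{as }h\to\infty .$$
For $\sigma\ge t_1$ and $|y|\le d$, the semigroup property gives $G_p(x,t;y,\sigma)\le C(t-\sigma)^{-1/2}\,\Pi((t-\sigma)/2)$. Therefore, as long as $t>t_1$ and $s(t)\le d$,
$$\sup_xu(x,t)\le C\sqrt{\frac{t_1}{t-t_1}}+C\int_0^1\frac{\Pi(t(1-\lambda)/2)}{\sqrt{\lambda(1-\lambda)}}\,d\lambda .$$

The right side is independent of $\alpha$ and tends to $0$ as $t\to\infty$. Choose $t_2>t_1$ at which it is less than $u^*$, and let $\alpha<d/\sqrt{t_2}$. Then $x_1=b(t_2)>d>s(t_2)$, and $p^*=1$ a.e. on $[0,x_1]$. Moreover,
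$$u(x_1,\ell(x_1))=u^*=M(x_1,t_2)>u(x_1,t_2).$$
So $\ell(x_1)$ is an interior maximum point of $u(x_1,\cdot)$ on $[0,t_2]$. By Lemma 4, $u_t$ exists and vanishes there. ∎
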